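# Stability of optimal order for the Godbersen inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Godbersen inequality $V(K[k],-K[n-k])\le\binom nk|K|$ and its higher-order versions were recently proved, with simplices as the only extremizers. We strengthen all of these inequalities by explicit remainder terms. If the relative deficit is $\varepsilon$, then $K$ lies in a simplex of volume $(1+O(\varepsilon))|K|$, and its Banach–Mazur distance to the simplex is $1+O(\varepsilon^{1/m})$. Here $m=\min(k,n-k)$ in the classical case and $m=n-\max_i k_i$ in general. The constants are polynomial in $n$, and both exponents are optimal for every choice of indices.

## 1. Introduction

Throughout, $n\ge2$. A convex body is a compact convex set with nonempty interior, $|\cdot|$ is volume in the appropriate dimension, and $V$ is the mixed volume.

For $p\ge1$ and $L\subset\mathbb R^n$, let $L_0=\{(-x,\dots,-x):x\in L\}\subset(\mathbb R^n)^p$. For $1\le i\le p$, let $L_i$ be the copy of $L$ in the $i$-th factor. For a convex body $K\subset\mathbb R^n$ and a tuple $\mathbf k=(k_0,\dots,k_p)$ of nonnegative integers with sum $n$, put
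$$
g_{\mathbf k}(K)=\frac{(pn)!\;V\big(K_0[n-k_0],\dots,K_p[n-k_p]\big)}{\binom{n}{k_0,\dots,k_p}\,(n!\,|K|)^p}.
$$
In particular, $g_{(k,n-k)}(K)=V(K[k],-K[n-k])\big/\big(\binom nk|K|\big)$. Zero entries of $\mathbf k$ can be deleted without changing $g_{\mathbf k}$.

### Known results

Godbersen (for $p=1$) and Schneider [11] (in general) conjectured that
$$
g_{\mathbf k}(K)\le1, \tag{1}
$$
and that, when all $k_i<n$, equality holds exactly for simplices.

The inequality for $\mathbf k=(1,\dots,1)$ goes back to Janson [9]; see [7]. Kotrbatý and Mouamine [10] proved (1) for $p=1$ by an argument that extends to all $p$. The full conjecture, including the equality cases, is the main theorem of Fryš, Kotrbatý, Mouamine and Wang [8]. Friedland, Putterman and Szusterman [6] proved it by a different method.

The case $\mathbf k=(1,n-1)$ has a linear stability estimate, because $V(-K,K[n-1])\le s(K)|K|$, where $s(K)\le n$ is the Minkowski asymmetry. Stability for $s(K)$ was proved by Böröczky [3] and Schneider [12], among others, and sharpened by Bakaev and Yehudayoff [2]. The best estimate is due to Brandenberg, González Merino and Grundbacher [4]: if $s(K)\ge n-t$ with $0\le t<1$, then the Banach–Mazur distance from $K$ to the simplex is at most $1+t+t^2/(2-2t)$. The papers [3, 4] also prove linear stability for Rogers–Shephard-type inequalities, which are sums of the inequalities (1) that include the term $(1,n-1)$.

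To my knowledge, no stability estimate has been proved for any other individual inequality in (1).

### New results

We measure closeness to a simplex in two ways:
$$
\omega(K)=\max\Big\{\frac{|K|}{|T|}:\ T\supset K\text{ a simplex}\Big\},\qquad \delta(K)=1-\frac1{d(K)}.
$$
Here $d(K)$ is the Banach–Mazur distance to the simplex: the least $d$ such that $S\subset K\subset dS+z$ for some simplex $S$ and vector $z$. Each of the conditions $\omega(K)=1$ and $\delta(K)=0$ characterizes simplices.

Fix $p\ge1$ and **positive** integers $k_0,\dots,k_p$ with sum $n$. Set
$$
\varepsilon(K)=1-g_{\mathbf k}(K),\qquad m=n-\max_ik_i,\qquad \kappa=\frac{n^2-\sum_ik_i^2}{n(n-1)(n-p)}.
$$
Since $n\le\sum k_i^2\le n(n-m)$ and $p\le n-1$, we have
$$
\frac{m}{(n-1)(n-p)}\le\kappa\le1. \tag{2}
$$

**Theorem 1.** *Every convex body $K\subset\mathbb R^n$ satisfies*
$$
\varepsilon(K)\ \ge\ \kappa\,\frac{1-\omega(K)^n}{n+1-\omega(K)^n}\ \ge\ \frac{\kappa}{n+1}\big(1-\omega(K)\big) \tag{3}
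$$
*and*
$$
\varepsilon(K)\ \ge\ \frac{m^2}{9(p+1)(n-p)\,n^3}\;\delta(K)^m. \tag{4}
$$

In the classical case, with $1\le k\le n-1$ and $m=\min(k,n-k)$, this gives
$$
V(K[k],-K[n-k])\le\binom nk|K|\left(1-\max\Big\{\frac{2k(n-k)}{n^4}\big(1-\omega(K)^n\big),\ \frac{m^2}{18n^4}\,\delta(K)^m\Big\}\right).
$$

**Theorem 2.** *Both orders in Theorem 1 are optimal, for every $n$ and $\mathbf k$.*

*(a) For each $0<t<1$ there is a convex body with $\delta\ge t/n$ and $\varepsilon\le(p+1)t^m$. Hence the exponent $m$ in (4) cannot be lowered, whatever the constant.*

*(b) As $K$ ranges over convex bodies that are not simplices,*
$$
\kappa\ \le\ \liminf_{\omega(K)\to1}\ \frac{\varepsilon(K)}{1-\omega(K)}\ \le\ \frac p{n-1}.
$$

By (a), the linear Banach–Mazur stability of the Rogers–Shephard inequality fails for each of its terms with $2\le k\le n-2$. By (b), the first-order constant $\kappa$ in (3) is exactly optimal for $\mathbf k=(1,\dots,1)$. It is optimal within a factor of $2$ for the classical inequality with $k=\lfloor n/2\rfloor$.

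The power of $n$ in (4) is not claimed to be optimal. For $m=1$, the estimate of [4] has a better constant near the simplex.

Theorem 1 contains the characterization of equality in [6, 8], and its proof does not use that characterization or the Alexandrov–Fenchel inequality. Section 3 bounds the deficit of Janson's inequality linearly by the deficit of any inequality in (1). Section 4 gives an exact formula for Janson's deficit as a weighted sum over circumscribed simplices. Section 5 passes from volume to Banach–Mazur distance, and Section 6 proves Theorem 2.

## 2. Preliminaries

For compact convex sets in a $d$-dimensional Euclidean space, write $[C_1\cdots C_d]=d!\,V(C_1,\dots,C_d)$. Exponents inside brackets denote repetition. Thus
$$
\Big|\sum_i t_iC_i\Big|=\sum_{|\alpha|=d}\frac{t^\alpha}{\alpha!}\Big[\prod_i C_i^{\alpha_i}\Big].
$$
The bracket is nonnegative, continuous, monotone and Minkowski multilinear. It vanishes if a set is repeated more often than its dimension. We use three further standard facts [13, Chapters 5 and 6].

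**(P) Projection formula.** If $C_1,\dots,C_e$ lie in an $e$-dimensional subspace $U$, and $\pi$ is the orthogonal projection onto $U^\perp$, then
$$
[C_1\cdots C_d]=[C_1\cdots C_e]_U\,[\pi C_{e+1}\cdots\pi C_d]_{U^\perp}.
$$

**(F) Facet formula.** For polytopes,
$$
[B\,P_1\cdots P_{d-1}]=\sum_{\|u\|=1}h_B(u)\,[F(P_1,u)\cdots F(P_{d-1},u)]_{u^\perp}.
$$
Here $h_B$ is the support function and $F(P,u)$ is the face of $P$ on which $\langle u,\cdot\rangle$ is maximal. We set $F(P,0)=P$.

**(V) Valuation property.** The function $\Phi(L)=[L^jC_{j+1}\cdots C_d]$ satisfies $\Phi(L)+\Phi(L')=\Phi(L\cup L')+\Phi(L\cap L')$ whenever $L\cup L'$ is convex.

The functionals $g_{\mathbf k}$ and $\omega$ are affine invariant and continuous on convex bodies.

The value $g_{\mathbf k}$ is symmetric in the entries of $\mathbf k$. To see this, identify $(\mathbb R^n)^p$ with $(\mathbb R^n)^{p+1}/\text{diagonal}$ through $(x_i)_{i\ge0}\mapsto(x_i-x_0)_{i\ge1}$. Then $K_i$ is the image of the $i$-th copy of $K$, also for $i=0$, and permutations of the factors preserve volume on the quotient. The fact that zero entries can be deleted follows from (P).

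We also use the known inequality (1).

## 3. Comparing the deficits

Fix $K$ and omit it from the notation. Write $\gamma=g_{(1,\dots,1)}$, with $n$ ones.

**Proposition 3.** *Let $\mathbf k=(k_0,\dots,k_p)$ and $(j,\mathbf b)=(j,b_1,\dots,b_r)$ be tuples of nonnegative integers, each with sum $n$, where $p,r\ge1$. Then*
$$
g_{\mathbf k}\;g_{(j,\mathbf b)}\ \le\sum_{\substack{a_0+\dots+a_p=j\\0\le a_i\le k_i}}\frac{\prod_i\binom{k_i}{a_i}}{\binom nj}\;g_{(\mathbf a,\mathbf b)}. \tag{5}
$$

The proof is a variant of the monotonicity argument of [10]. The case $(j,\mathbf b)=\mathbf k$ appears, with the same inclusion, in [6, §5]. Allowing two different tuples is what lets us iterate.

*Proof.* Normalize $n!\,|K|=1$ and work in $(\mathbb R^n)^{p+r}$. Let
$$
A=\{(\underbrace{0,\dots,0}_{p},\underbrace{-x,\dots,-x}_{r}):x\in K\}\subset K_0+K_1+\dots+K_p,
$$
and consider
$$
Z=\Big[A^{n-j}\prod_{i=0}^pK_i^{n-k_i}\prod_{l=1}^rK_{p+l}^{n-b_l}\Big].
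$$
The sets $A,K_{p+1},\dots,K_{p+r}$ lie in the last $r$ factors and occur $rn$ times in total. So (P) gives
$$
Z=\binom n{j,\mathbf b}g_{(j,\mathbf b)}\cdot\binom n{\mathbf k}g_{\mathbf k}.
$$

Now replace $A$ by $K_0+\dots+K_p$ and expand. Terms in which some $K_i$ occurs more than $n$ times vanish. Therefore
$$
Z\le\sum_{\mathbf a}\binom{n-j}{\mathbf k-\mathbf a}\binom n{\mathbf a,\mathbf b}g_{(\mathbf a,\mathbf b)},
$$
with $\mathbf a$ ranging as in (5). Dividing by $\binom n{j,\mathbf b}\binom n{\mathbf k}$ gives (5). ∎

The coefficients in (5) are probabilities. Draw $j$ balls without replacement from an urn containing $k_i$ balls of colour $i$. The coefficient of $g_{(\mathbf a,\mathbf b)}$ is the probability of drawing $a_i$ balls of colour $i$ for every $i$.

**Corollary 4.** *For $\mathbf k$ as in Theorem 1, we have $\varepsilon\ge\kappa(1-\gamma)$.*

*Proof.* Let $q_j$ be the probability that all $j$ drawn balls have the same colour, and put $q=q_2$. Then $q_j\le q$ for $j\ge2$, and $1-q=(n-p)\kappa$.

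If $\varepsilon\ge1-q$, then $\varepsilon\ge\kappa$ and we are done. Otherwise put
$$
\theta=1-\frac{\varepsilon}{1-q}\in(0,1].
$$
For $2\le\ell\le n$, let $M_\ell$ be the maximum of $g_{\mathbf c}$ over tuples $\mathbf c$ with sum $n$ and at least $\ell$ nonzero entries. Thus $M_n=\gamma$.

Suppose $\mathbf c$ has exactly $\ell$ nonzero entries, where $2\le\ell<n$. After reordering, $\mathbf c=(j,\mathbf b)$ with $j\ge2$. In (5), a one-colour draw gives $g_{(\mathbf a,\mathbf b)}=g_{\mathbf c}$. Every other draw gives a tuple with at least $\ell+1$ nonzero entries. Hence
$$
(1-\varepsilon)g_{\mathbf c}\le q_jg_{\mathbf c}+(1-q_j)M_{\ell+1},
$$
and so
$$
M_{\ell+1}\ge\Big(1-\frac{\varepsilon}{1-q_j}\Big)g_{\mathbf c}\ge\theta g_{\mathbf c}.
$$
It follows that $M_{\ell+1}\ge\theta M_\ell$. Since $M_{p+1}\ge g_{\mathbf k}=1-\varepsilon\ge\theta$, Bernoulli's inequality gives
$$
\gamma\ge\theta^{\,n-p}\ge1-\frac{(n-p)\varepsilon}{1-q}=1-\frac\varepsilon\kappa.\qquad∎
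$$

## 4. An exact formula for Janson's deficit

Let $K$ be a polytope such that any $n$ of its facet normals are linearly independent. Such polytopes are dense among convex bodies. Assume that $0\in\operatorname{int}K$ and $n!\,|K|=1$.

Let $F_1,\dots,F_N$ be the facets, with outer unit normals $\nu_i$. Put
$$
z_i=(n-1)!\,|F_i|\,\nu_i,\qquad h_i=h_K(z_i)>0,\qquad\lambda_i(x)=h_i-\langle z_i,x\rangle.
$$
Then $\sum z_i=0$ and $\sum h_i=1$. So $\sum\lambda_i\equiv1$, and $K=\{x:\lambda_i(x)\ge0\text{ for all }i\}$.

Let $\mathcal I$ be the family of $(n+1)$-element sets $I\subset\{1,\dots,N\}$ for which the vectors $z_i$, $i\in I$, satisfy a linear relation with positive coefficients. For $I\in\mathcal I$, there is a unique $w^I\in\mathbb R_+^N$ with support $I$ such that
$$
\sum_iw^I_iz_i=0,\qquad\sum_iw_i^Ih_i=1.
$$
Define
$$
S_I=\{x:\lambda_i(x)\ge0\text{ for }i\in I\},\qquad D_I=\big|\det\big((h_i,z_i)\big)_{i\in I}\big|.
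$$
The set $S_I$ is a simplex containing $K$, with barycentric coordinates $w_i^I\lambda_i$, $i\in I$. In particular $D_I>0$.

**Lemma 5.** $\displaystyle\gamma=\sum_{I\in\mathcal I}D_I.$

*Proof.* Work in $(\mathbb R^n)^n$ and put $B=K_0+\dots+K_n$. By multilinearity, symmetry and deletion of zeros,
$$
[B\,K_0^{n-1}\cdots K_n^{n-1}]=(n+1)\,n!\;g_{(0,1,\dots,1)}=(n+1)!\,\gamma. \tag{6}
$$
We evaluate the left side by (F).

For a nonzero vector $u=(v_1,\dots,v_n)$, put $v_0=-(v_1+\dots+v_n)$. Then $F(K_i,u)=F(K,v_i)_i$ for $0\le i\le n$, and $h_B(u)=\sum_{i=0}^nh_K(v_i)$.

The direction of $u$ contributes to (F) only if all these faces have dimension at least $n-1$. In that case each $v_i$ is a nonnegative multiple of a facet normal. The $v_i$ sum to zero and are not all zero, so by general position they involve $n+1$ distinct normals. After rescaling $u$, we therefore have
$$
v_i=t_iz_{j_i},\qquad t_i>0,\qquad t_0=1,
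$$
where $(j_0,\dots,j_n)$ is an ordering of some $I\in\mathcal I$. Directions of this form correspond bijectively to such orderings.

Fix one of them. Let $G=\sum_iF(K_i,u)$, and let $\mu$ be the bracket of the faces in (F). Each face has dimension $n-1$, so only one term survives in the expansion of $|G|$. Thus $\mu=((n-1)!)^{n+1}|G|$.

We compute the volume of $G+[0,\nu_{j_0}]_0$ in two ways. First, it is a prism over $G$ of height $\|z_{j_0}\|/\|u\|$. Second, it equals
$$
(F_{j_1}\times\dots\times F_{j_n})+\big(F_{j_0}+[0,\nu_{j_0}]\big)_0.
$$
The first summand has dimension $n(n-1)$. The second has dimension $n$, and its projection onto the orthogonal complement of the first is the image of $F_{j_0}+[0,\nu_{j_0}]$ under $x\mapsto(-\langle\nu_{j_i},x\rangle)_{i=1}^n$. Hence
$$
|G|\,\frac{\|z_{j_0}\|}{\|u\|}=|\det(\nu_{j_1},\dots,\nu_{j_n})|\prod_{i=0}^n|F_{j_i}|.
$$
Equivalently, $\mu/\|u\|=|\det(z_{j_1},\dots,z_{j_n})|$.

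The contribution of this direction to (F) is therefore
$$
|\det(z_{j_1},\dots,z_{j_n})|\sum_{i=0}^nt_ih_{j_i}=D_I.
$$
The last equality follows by replacing the row $(h_{j_0},z_{j_0})$ with $\sum_it_i(h_{j_i},z_{j_i})$. Each $I$ has $(n+1)!$ orderings, so (6) proves the lemma. ∎

**Proposition 6.** *Let $\varphi(x)=|\operatorname{conv}(K\cup\{x\})|/|K|$. Then*
$$
1-\gamma=\sum_{I\in\mathcal I}\frac{D_I}{|K|}\int_{S_I\setminus K}\frac{dx}{\varphi(x)^{n+1}}. \tag{7}
$$

*Proof.* The set $\operatorname{conv}(K\cup\{x\})$ is obtained from $K$ by adding pyramids with apex $x$ over the facets for which $\lambda_i(x)<0$. These pyramids have volumes $|\lambda_i(x)|\,|K|$. Since $\sum\lambda_i=1$,
$$
\varphi(x)=\sum_i\max\{\lambda_i(x),0\}. \tag{8}
$$

Define $\Lambda:\mathbb R\times\mathbb R^n\to\mathbb R^N$ by $\Lambda_i(t,y)=th_i-\langle z_i,y\rangle$. For $I\in\mathcal I$, let
$$
C_I=\{\Lambda(t,y)+f:\ (t,y)\in\mathbb R^{n+1},\ f\in\mathbb R_+^N,\ f_i=0\text{ for }i\in I\}.
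$$

*The cones $C_I$ cover $\mathbb R^N_+$.* Given $\xi\in\mathbb R_+^N$, consider the linear program of maximizing $t$ subject to $\Lambda(t,y)\le\xi$. It is feasible. Its dual minimizes $\langle w,\xi\rangle$ over the polytope
$$
\Big\{w\ge0:\ \sum w_iz_i=0,\ \sum w_ih_i=1\Big\},
$$
which contains $(1,\dots,1)$. A vertex of this polytope has at most $n+1$ nonzero entries, so by general position it is some $w^I$. If $w^I$ is an optimal vertex, complementary slackness gives $\xi\in C_I$.

*The cones overlap in null sets.* If $\xi=\Lambda(t,y)+f\in C_I$, then $\langle w^I,\xi\rangle=t\le\langle w^{I'},\xi\rangle$ for every $I'\in\mathcal I$. Hence $C_I\cap C_{I'}\subset(w^I-w^{I'})^\perp$.

It follows that
$$
1=\int_{\mathbb R^N_+}e^{-\sum\xi_i}\,d\xi=\sum_{I\in\mathcal I}\int_{C_I\cap\mathbb R_+^N}e^{-\sum\xi_i}\,d\xi.
$$
On $C_I$, use the coordinates $t$, $y$ and $(\xi_l)_{l\notin I}$. The Jacobian is $D_I$. The domain of integration is given by
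$$
\xi_i=\Lambda_i(t,y)\ge0\quad(i\in I),\qquad\xi_l\ge\max\{\Lambda_l(t,y),0\}\quad(l\notin I).
$$
Up to a null set, the first group of conditions says that $t>0$ and $y=tx$ with $x\in S_I$. Integrating out the $\xi_l$ and using (8), the $I$-th term becomes
$$
D_I\int_{S_I}\int_0^\infty t^ne^{-t\varphi(x)}\,dt\,dx=n!\,D_I\int_{S_I}\frac{dx}{\varphi(x)^{n+1}}.
$$
Now $n!=1/|K|$, and $\varphi=1$ on $K$. By Lemma 5, the integrals over $K$ contribute exactly $\gamma$ in total. This proves (7). ∎

**Corollary 7.** *Every convex body satisfies*
$$
\gamma\le\frac n{n+1-\omega^n}.
$$

*Proof.* By continuity, we may assume that $K$ is a polytope as above. Fix $I\in\mathcal I$, and note that $|S_I|/|K|\ge1/\omega$.

For $1\le\sigma\le1/\omega$, one of the bodies $(1-s)K+sS_I$, $0\le s\le1$, has volume $\sigma|K|$. It lies between $K$ and $S_I$, and $\varphi\le\sigma$ on it by convexity. So for every $\sigma\ge1$,
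$$
|\{x\in S_I\setminus K:\varphi(x)\le\sigma\}|\ge\big(\min\{\sigma,1/\omega\}-1\big)|K|.
$$
Multiply by $(n+1)\sigma^{-n-2}$ and integrate over $\sigma\ge1$. This gives
$$
\frac1{|K|}\int_{S_I\setminus K}\varphi^{-n-1}\,dx\ \ge\ \int_1^{1/\omega}\sigma^{-n-1}\,d\sigma=\frac{1-\omega^n}n.
$$
By (7) and Lemma 5, $1-\gamma\ge\gamma(1-\omega^n)/n$, which is the claim. ∎

**Proof of (3).** Corollaries 4 and 7 give
$$
\varepsilon\ge\kappa(1-\gamma)\ge\kappa\,\frac{1-\omega^n}{n+1-\omega^n}.
$$
The second inequality in (3) holds because $0<\omega\le1$. ∎

## 5. The Banach–Mazur estimate

By symmetry, assume that $k_0=\max_ik_i$, so that $m=n-k_0$. For an $n$-simplex $T$ and a convex body $L$, put
$$
R_T(L)=\frac{V(L[m],-T[n-m])}{V(T[m],-T[n-m])}.
$$

**Lemma 8.** *If $K\subset T$, then $g_{\mathbf k}(K)\,(|K|/|T|)^p\le R_T(K)$.*

*Proof.* We use a Fubini argument as in [7, §3]. Fix $s,t_1,\dots,t_p>0$. For $w=(w_2,\dots,w_p)\in(\mathbb R^n)^{p-1}$, let
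$$
E_w=t_1T\cap\bigcap_{i=2}^p(t_iT-w_i).
$$
A point $(y,y+w_2,\dots,y+w_p)$ lies in $sK_0+\sum_{i\ge1}t_iT_i$ exactly when $y\in E_w-sK$. Hence
$$
\Big|sK_0+\sum_{i\ge1}t_iT_i\Big|=\int_{\{w:\,E_w\ne\emptyset\}}|E_w-sK|\,dw,
$$
with no integration if $p=1$.

A nonempty intersection of positive homothets of $T$ is a translate of $\rho T$ for some $\rho\ge0$. The coefficient of $s^m$ on the right is therefore $V(K[m],-T[n-m])$ times a function of $t_1,\dots,t_p$ that does not depend on $K$. Compare this with the same formula for $K=T$, and extract the coefficient of $\prod_{i\ge1}t_i^{n-k_i}$. We obtain
$$
\Big[K_0^m\prod_{i\ge1}T_i^{n-k_i}\Big]=R_T(K)\Big[T_0^m\prod_{i\ge1}T_i^{n-k_i}\Big].
$$
By monotonicity, the left side is at least $\binom n{\mathbf k}(n!|K|)^pg_{\mathbf k}(K)$. By (1), the right side is at most $R_T(K)\binom n{\mathbf k}(n!|T|)^p$. ∎

**Lemma 9.** *If $K\subset T$, then $R_T(K)\le1-\dfrac m{8n^2}\,\delta(K)^m$.*

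*Proof.* If $\delta(K)=0$, this is monotonicity. Otherwise fix $0<\tau<\delta(K)$.

*Step 1: a separating half-space.* Let $c$ be the centroid of $T$. The simplex $(1-\tau)T+\tau c$ is not contained in $K$, since that would give $d(K)\le1/(1-\tau)$. So $(1-\tau)v+\tau c\notin K$ for some vertex $v$ of $T$.

Choose an affine function $a$ that is larger on $K$ than at this point. Normalize it so that $\min_Ta=0$ and $a(c)=1$. Then
$$
K\subset L:=\{x\in T:a(x)\ge\tau\}.
$$
Number the vertices $v_0,\dots,v_n$ of $T$ so that the values $a_i=a(v_i)$ satisfy $0=a_0\le\dots\le a_n$. Their sum is $n+1$.

*Step 2: a formula for $R_T(L)$.* Choose affine coordinates in which $v_n=0$ and $v_0,\dots,v_{n-1}$ form the standard basis. Then
$$
L=\Big\{x\ge0:\ \sum_{i<n}x_i\le1,\ \sum_{i<n}(a_n-a_i)x_i\le a_n-\tau\Big\}.
$$
Both $L$ and $T$ are down-closed in the positive orthant. Hence $x\in sL-T$ if and only if its positive and negative parts satisfy $x_+\in sL$ and $x_-\in T$. Splitting into orthants gives the usual formula for anti-blocking bodies (see [1, 5]):
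$$
|sL-T|=\sum_{J\subset\{0,\dots,n-1\}}s^{|J|}\,|L\cap\mathbb R^J|\;|T\cap\mathbb R^{J^c}|.
$$

Let $J$ be a uniformly random $m$-element subset of $\{0,\dots,n-1\}$. Given $J$, let $X$ be uniform on the face $T\cap\mathbb R^J$. Comparing the coefficient of $s^m$ with the corresponding coefficient for $L=T$ gives
$$
1-R_T(L)=\mathbb P\big(a(X)<\tau\big)\ge\frac mn\,\mathbb P_0\big(a(X)<\tau\big), \tag{9}
$$
where $\mathbb P_0$ is probability conditioned on $0\in J$.

*Step 3: estimating the probability.* Write $X=\zeta v_n+(1-\zeta)Y$. Here $Y$ is uniform on $\operatorname{conv}\{v_i:i\in J\}$, and $\zeta$ is independent of $(J,Y)$, with $\mathbb P(\zeta>t)=(1-t)^m$. We have
$$
\mathbb E_0\,a(Y)=\frac{m-1}{m(n-1)}\sum_{i<n}a_i\ \le\ \beta:=\frac1n\sum_{i<n}a_i\ \le\ a_n.
$$
On the event $\zeta\le1/(n+1)$, it follows that
$$
\mathbb E_0[a(X)\mid\zeta]\le\zeta a_n+(1-\zeta)\beta\le\frac{a_n+n\beta}{n+1}=1.
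$$
This event has probability $1-(1+1/n)^{-m}\ge m/(n+m)\ge m/(2n)$. Since $a(X)\ge0$, Markov's inequality gives
$$
\mathbb P_0\Big(a(X)<1+\frac1m\Big)\ge\frac m{2n}\cdot\frac1{m+1}.
$$

The homothety with centre $v_0$ and ratio $\tau/(1+1/m)$ maps each face containing $v_0$ into itself. It multiplies $a$ by the same ratio. The faces in question have dimension $m$, so
$$
\mathbb P_0\big(a(X)<\tau\big)\ge\frac{\tau^m}{2n\,(1+1/m)^{m+1}}\ge\frac{\tau^m}{8n}.
$$
Insert this in (9), use $R_T(K)\le R_T(L)$, and let $\tau\to\delta(K)$. ∎

**Proof of (4).** Put $x=(n+1)\varepsilon/\kappa$. We claim that
$$
x\ge\frac{m\,\delta^m}{9n(p+1)}. \tag{10}
$$
This is clear if $x\ge1$, so assume $x<1$.

The first inequality in (3) gives $\omega^n\ge1-x$. Since $\kappa\le1$, we also have $g_{\mathbf k}=1-\varepsilon\ge1-x/n\ge(1-x)^{1/n}$. Apply Lemmas 8 and 9 to a simplex $T\supset K$ of minimal volume:
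$$
(1-x)^{(p+1)/n}\le g_{\mathbf k}\,\omega^p\le R_T(K)\le\exp\Big(-\frac{m\,\delta^m}{8n^2}\Big).
$$
Thus $x\ge1-e^{-y}$, where $y=m\delta^m/(8n(p+1))\le1/16$. Since $1-e^{-y}\ge y/(1+y)\ge8y/9$, this proves (10).

Finally, by (2) and (10),
$$
\varepsilon=\frac{\kappa x}{n+1}\ge\frac{m}{(n^2-1)(n-p)}\cdot\frac{m\,\delta^m}{9n(p+1)}\ge\frac{m^2\,\delta^m}{9(p+1)(n-p)n^3}.
$$
This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $T=\operatorname{conv}\{0,e_1,\dots,e_n\}$ and $\mathbf 1=(1,\dots,1)\in\mathbb R^n$. We use the known equalities $g_{\mathbf k}(T)=1$ (see [8]) and $s(T)=n$. The second says that $\rho T$ contains a translate of $-T$ only if $\rho\ge n$.

### (a) Truncating a vertex

For $0<t<1$, let $Q=\{x\in T:\sum x_i\ge t\}$. Then $Q\cup tT=T$. By (V), homogeneity and nonnegativity,
$$
[Q_i^{\,j}\,\mathcal C]\ge(1-t^j)\,[T_i^{\,j}\,\mathcal C]
$$
for $0\le i\le p$, $1\le j\le n$, and any list $\mathcal C$ of $pn-j$ compact convex sets in $(\mathbb R^n)^p$. Apply this successively for $i=0,\dots,p$, with $j=n-k_i\ge m$. Since $|Q|\le|T|$, we get
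$$
g_{\mathbf k}(Q)\ge\prod_{i=0}^p(1-t^{n-k_i})\ge1-(p+1)t^m.
$$

If $x\in Q$, then $\mathbf 1-x$ has nonnegative coordinates whose sum lies in $[n-1,n-t]$. Also $t(n-t)\le n-1$. Hence $\mathbf 1-Q\subset(n-t)Q$.

If $S\subset Q\subset dS+z$ for a simplex $S$, then $(n-t)dS$ contains a translate of $-S$, so $(n-t)d\ge n$. Thus $\delta(Q)\ge t/n$. ∎

### (b) Adding a low pyramid over a facet

The lower bound follows from (3), because
$$
\frac{1-\omega^n}{n+1-\omega^n}\sim1-\omega\qquad\text{as }\omega\to1.
$$

For the upper bound, let $t>0$ and put
$$
w=\frac{1+t}n\,\mathbf 1,\qquad P=\operatorname{conv}(T\cup\{w\}).
$$
Then $|P|=(1+t)|T|$ and $T\subset P\subset(1+t)T$. So $\omega(P)\to1$ as $t\to0$. By monotonicity, $g_{\mathbf k}(P)\ge(1+t)^{-p}$, and hence $\varepsilon(P)\le pt$. It remains to show that, for fixed $n$,
$$
1-\omega(P)\ge(n-1)t-O(t^2). \tag{11}
$$

Let $S\supset P$ be any simplex. Let $M=(M_{ij})_{0\le i,j\le n}$ be the matrix whose columns are the barycentric coordinates of $0,e_1,\dots,e_n$ with respect to $S$. Its entries are nonnegative, its columns sum to $1$, and
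$$
D:=|T|/|S|=|\det M|.
$$
Hadamard's inequality gives $D^2\le\sum_iM_{i0}^2$. The condition $w\in S$ says that, for every $i$,
$$
\sum_{j\ge1}M_{ij}\ge\vartheta M_{i0},\qquad\text{where }\vartheta=\frac{nt}{1+t}.
$$

Put $b=1-e^{-\vartheta}$, so that $e^{-\vartheta r}\le1-br$ for $0\le r\le1$. Expand $\det M$ along column $0$, and bound each minor by the product of its column sums:
$$
D\le\sum_iM_{i0}\prod_{j\ge1}(1-M_{ij})\le\sum_iM_{i0}\,e^{-\vartheta M_{i0}}\le1-b\sum_iM_{i0}^2\le1-bD^2.
$$
Since $D^2\ge1-2(1-D)$, it follows that
$$
1-D\ge\frac b{1+2b}=nt-O(t^2),
$$
uniformly in $S$. Therefore $|P|/|S|=(1+t)D\le1-(n-1)t+O(t^2)$. This proves (11), and with it Theorem 2. ∎
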